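\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfk}{\mathfrak{k}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfs}{\mathfrak{s}}
\newcommand{\mfz}{\mathfrak{z}}
\newcommand{\aff}{\mathfrak{aff}_{\bR}}
\newcommand{\cA}{\mathcal{A}}
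\newcommand{\cC}{\mathcal{C}}
\newcommand{\db}{\bar\partial}
\newcommand{\any}{\,\cdot\,}
\newcommand{\hook}{\mathbin{\lrcorner}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\spa}{span}
\DeclarePairedDelimiterX{\inp}[2]{\langle}{\rangle}{#1,#2}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\setlist{nosep,font=\upshape}

\begin{document}

\title{Two-step solvable SKT algebras in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify left-invariant SKT structures on two-step solvable Lie groups, without restrictions on the dimension or on the derived algebra. The Lie algebra with its complex structure is, in a unique way, a semidirect product $(r\,\aff\oplus\mfn)\ltimes\bC^\ell$, where $\mfn$ is at most two-step nilpotent and the action on $\bC^\ell$ is diagonal with explicitly described weights. We find all SKT metrics on these algebras. The nilpotent factors are parametrised by explicit convex cones, and their isomorphism problem is shown to be wild. Finally, we determine which of the algebras, unimodular or not, also carry a balanced metric.
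\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Among the weakenings of the K\"ahler condition for a Hermitian metric with fundamental form $\sigma$, one of the most useful is $\partial\db\sigma=0$. Such metrics are called \emph{strong K\"ahler with torsion} (SKT), or pluriclosed, and are those whose Bismut connection has closed torsion three-form. They exist on all compact complex surfaces \cite{Gau}, they appear in supersymmetric sigma models \cite{GHR}, and they are the setting for the pluriclosed flow \cite{ST}. Left-invariant structures on Lie groups are a main source of examples, and this leads to the question of which Lie algebras are SKT.

The nilpotent SKT algebras of dimensions six and eight were described in \cite{FPS} and \cite{EFV}, and Arroyo and Nicolini \cite{AN} proved that in any dimension they are at most two-step nilpotent. For solvable algebras there are classifications in dimension four \cite{MaSw}, in the almost Abelian case \cite{AL}, and under various assumptions on the nilradical \cite{BF,FP}.

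The systematic study of the two-step solvable case is due to Freibert and Swann. In \cite{FS1} they treat algebras $\mfg$ whose derived algebra $\mfg'$ is totally real, or has dimension at most two, or is non-complex of codimension at most two, in some cases up to an unsolved equation. They deduce most of the six-dimensional classification. In \cite{FS2} they finish dimension six, and describe the case $J\mfg'=\mfg'$ up to nilpotent terms. The strongest general result that we know of is by Fusi and Gentili \cite{FG}. They show that a two-step solvable SKT algebra is the semidirect product of a ``$J$-semisimple'' subalgebra and a ``$J$-solvable'' ideal. If $\mfg$ is also unimodular and completely solvable, they obtain that $\mfg$ is a semidirect product of copies of $\aff$ with a $J$-invariant nilpotent ideal.

This article gives the classification with no additional hypothesis. We prove in Theorem~\ref{th:structure} that a two-step solvable Lie algebra with complex structure admits an SKT metric if and only if it has the form
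\begin{equation*}
(r\,\aff\oplus\mfn)\ltimes_\chi\bC^\ell .
\end{equation*}
Here $\mfn$ is an SKT algebra in which $\mfn'+J\mfn'$ is central, and the action on $\bC^\ell$ is diagonal with non-zero weights $\chi_1,\dots,\chi_\ell$. The imaginary parts of the weights are arbitrary closed one-forms. Each real part is either zero or $-\frac12$ times the root of one of the summands $\aff$. The decomposition is unique (Theorem~\ref{th:unique}), and Theorem~\ref{th:metrics} lists all SKT metrics.

The factors $\mfn$ are parametrised by convex cones of Hermitian forms in Theorem~\ref{th:nilpotent}. We do not give a list of their isomorphism classes, and Theorem~\ref{th:wild} explains why: such a list would contain a classification of all complex two-step nilpotent Lie algebras, which is a wild problem.

We work directly with the bracket, rather than with the shear construction used in \cite{FS1}, and the proof of the classification does not depend on the results above. It does borrow ideas. The product $[Jx,y]$ on $\mfg'$ and the diagonalisation of $\ad(J\mfg')$ on $\mfg'\cap J\mfg'$ come from \cite{FS1}; see also \cite{BD} for the former. Splitting along idempotents of this product is a classical method for K\"ahler Lie algebras \cite{Do}, and the subalgebra $r\,\aff$ plays the role of the Levi factor in \cite{FG}.

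The paper is arranged as follows. Section~\ref{sec:equation} puts the SKT equation in a convenient form and introduces the model algebras. Section~\ref{sec:ideals} uses a trace identity to determine the action of an SKT algebra on any complex Abelian ideal centralised by the derived algebra. In Section~\ref{sec:structure} we apply this repeatedly to show that the models are the only examples. Section~\ref{sec:metrics} deals with isomorphisms and metrics, and Section~\ref{sec:nilpotent} with the nilpotent factor.

In Section~\ref{sec:special} we specialise to the classes studied earlier and to dimension eight. We then turn to balanced metrics. The Fino--Vezzoni conjecture \cite{FV} predicts that a compact complex manifold with both an SKT and a balanced metric has a K\"ahler metric. It holds for unimodular two-step solvable algebras \cite{FG} and for compact quotients of Lie groups \cite{Kw}, whereas \cite{FS2} gives two non-unimodular algebras for which the analogous statement fails. Theorem~\ref{th:balanced} finds all two-step solvable algebras for which it fails.

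\section{The SKT equation and the model algebras}
\label{sec:equation}

Lie algebras are real and finite-dimensional unless stated otherwise, and \emph{two-step solvable} means that $\mfg'=[\mfg,\mfg]$ is Abelian. A complex structure is an endomorphism $J$ with $J^2=-\id$ and
\begin{equation}\label{eq:int}
[JZ,JW]=[Z,W]+J[JZ,W]+J[Z,JW].
\end{equation}
Equivalently, $\mfg^{1,0}=\{Z-iJZ:Z\in\mfg\}$ is a subalgebra of $\mfg_\bC=\mfg\otimes\bC$. A subspace of $\mfg$ is \emph{complex} if it is $J$-invariant. For a real vector $Y$ in such a subspace, $(a+ib)Y$ stands for $aY+bJY$. When we work in $\mfg_\bC$ we say so, and then $J$ is extended complex linearly.

For a Hermitian metric $g=\inp\any\any$ put $\sigma=\inp{J\any}{\any}$. The torsion form $c=-J^*d\sigma$ is
\begin{equation}\label{eq:c}
c(X,Y,Z)=\inp{[JX,JY]}{Z}+\inp{[JY,JZ]}{X}+\inp{[JZ,JX]}{Y}.
\end{equation}
The form $dc$ is a non-zero multiple of $\partial\db\sigma$, and the metric is SKT when it vanishes. Complex subalgebras of SKT algebras are SKT. For $Z\in\mfg$ we write
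\begin{equation*}
Z^2=[JZ,Z],\qquad
D_Z=\ad_{J(Z^2)}-J\ad_ZJ\ad_Z-J\ad_{JZ}J\ad_{JZ}.
\end{equation*}
The next lemma rearranges a well-known formula, cf.\ \cite{EFV,AN}.

\begin{lemma}\label{le:skt}
The metric is SKT if and only if, for all $Z,Y\in\mfg$,
\begin{equation}\label{eq:skt}
\sum_{Z',Y'}\norm{[Z',Y']}^2+\sum_{Y'}\inp{D_ZY'}{Y'}+\sum_{Z'}\inp{D_YZ'}{Z'}=2\inp{Z^2}{Y^2},
\end{equation}
where $Z'$ runs over $\{Z,JZ\}$ and $Y'$ over $\{Y,JY\}$.
\end{lemma}

\begin{proof}
As $dc$ has type $(2,2)$, polarisation shows that it is zero if it vanishes on all quadruples $(Z,JZ,Y,JY)$. Its value there is
\begin{equation*}
c(Z^2,Y,JY)+c(Y^2,Z,JZ)+\sum_{Z',Y'}c([Z',Y'],JZ',JY').
\end{equation*}
Now substitute the following two consequences of \eqref{eq:c}:
\begin{gather}
c(W,Y,JY)=-\inp{W}{Y^2}+\inp{[JW,Y]}{Y}+\inp{[JW,JY]}{JY},\label{eq:cWYJY}\\
c([Z,Y],JZ,JY)=\norm{[Z,Y]}^2-\inp{J\ad_ZJ\ad_ZY}{Y}-\inp{J\ad_YJ\ad_YZ}{Z}.\notag
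\end{gather}
This gives \eqref{eq:skt}.
\end{proof}

We will recognise complex subalgebras by the following criterion.

\begin{lemma}\label{le:complement}
Let $\mfg=\mfp\ltimes V$, and suppose that $Z$ and $JZ$ both lie in the subalgebra $\mfp$. If the restrictions of $T=\ad(Z-iJZ)$ to $\mfp_\bC$ and $V_\bC$ have no common eigenvalue, then $\mfp$ is complex.
\end{lemma}

\begin{proof}
The projection onto $\mfp_\bC$ along $V_\bC$ is a polynomial in $T$, so it preserves $\mfg^{1,0}$. Being real, it preserves $\mfg^{0,1}$ too, and so commutes with $J$.
\end{proof}

Now we introduce the models. The algebra $r\,\aff$, with its standard complex structure, has a basis $X_1,JX_1,\dots,X_r,JX_r$ whose only non-zero brackets are $[JX_k,X_k]=X_k$. Write $\xi_1,\lambda_1,\dots,\xi_r,\lambda_r$ for the dual basis. Forms on a summand of a vector space decomposition will be extended by zero on the other summands.

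\begin{definition}\label{def:model}
Let $r,\ell\ge0$. Let $\mfn$ be a Lie algebra, possibly zero, with a complex structure that admits an SKT metric and for which $\mfn'+J\mfn'$ is central. Put $\mfb=r\,\aff\oplus\mfn$. Let $\chi_1,\dots,\chi_\ell\in\mfb^*\otimes\bC$ be non-zero, vanish on $\mfb'$, and satisfy
\begin{equation}\label{eq:weights}
\Re\chi_j\in\{0,-\tfrac12\lambda_1,\dots,-\tfrac12\lambda_r\}.
\end{equation}
Then $\mfg(r,\mfn,\chi)$ is the semidirect product $\mfb\ltimes V$, where $V=\bC^\ell$ is Abelian and $Z\in\mfb$ acts as the diagonal matrix with entries $\chi_j(Z)$. It carries the direct sum of the complex structures on $\mfb$ and $V$.
\end{definition}

\begin{lemma}\label{le:models}
The algebra $\mfg(r,\mfn,\chi)$ is two-step solvable, and its complex structure is integrable and admits an SKT metric.
\end{lemma}

\begin{proof}
The derived algebra is $\spa(X_1,\dots,X_r)\oplus\mfn'\oplus V$, which is Abelian. Let $\varphi_k=\xi_k+i\lambda_k$ and let $\theta_j$ be the complex coordinates on $V$. These are $(1,0)$-forms with
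\begin{equation}\label{eq:streq}
d\varphi_k=\xi_k\wedge\lambda_k=\tfrac i2\varphi_k\wedge\bar\varphi_k,\qquad d\theta_j=-\chi_j\wedge\theta_j,
\end{equation}
so $J$ is integrable. The form $\theta_j\wedge\bar\theta_j$ is closed if $\Re\chi_j=0$. If $\Re\chi_j=-\frac12\lambda_k$, then
\begin{equation*}
\partial\db(\theta_j\wedge\bar\theta_j)=(\partial\lambda_k^{0,1}+\lambda_k^{1,0}\wedge\lambda_k^{0,1})\wedge\theta_j\wedge\bar\theta_j=0,
\end{equation*}
because $\lambda_k^{0,1}=\frac i2\bar\varphi_k$. Hence $\sigma_\mfn+\sum_k\xi_k\wedge\lambda_k+\frac i2\sum_j\theta_j\wedge\bar\theta_j$ is SKT whenever $\sigma_\mfn$ is SKT on $\mfn$.
\end{proof}

\section{Complex Abelian ideals}
\label{sec:ideals}

In this section $\mfk$ is any SKT Lie algebra and $V\neq0$ is a complex Abelian ideal with $[\mfk',V]=0$. Thus the operators $\ad_Z|_V$ commute. We do not assume that they are complex linear.

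For a real endomorphism $A$ of $V$, write $A_+$ for its symmetric part and $A=A'+A''$ for its decomposition into complex linear and antilinear parts. Traces and norms are those of real endomorphisms.

\begin{lemma}\label{le:trace}
Let $A=\ad_Z|_V$ and $B=\ad_{JZ}|_V$. Then $B''=JA''$, $\tr(A''^2)=0$ and
\begin{equation}\label{eq:trace}
2\norm{A_+}^2+2\norm{B_+}^2+\tr(\ad_{J(Z^2)}|_V)=0.
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{eq:int} reads $BJ-JB=A+JAJ$, which is $B''=JA''$. So the complex linear part of $[A,B]=0$ is $[A',B']=2JA''^2$. Multiplying by $J$ and taking the trace gives $\tr(A''^2)=0$. Therefore
\begin{equation*}
-\tr(JAJA)=\tr(A'^2)-\tr(A''^2)=\tr(A^2),
\end{equation*}
and likewise for $B$. For $Y\in V$ we have $Y^2=0$ and $D_Y=0$. Summing \eqref{eq:skt} over an orthonormal basis of $V$ thus yields
\begin{equation*}
\norm A^2+\tr(A^2)+\norm B^2+\tr(B^2)+\tr(\ad_{J(Z^2)}|_V)=0,
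\end{equation*}
and $\norm A^2+\tr(A^2)=2\norm{A_+}^2$.
\end{proof}

The following extends \cite[Proposition~3.8]{FS1} from the action of $J\mfk'$ to that of the whole algebra.

\begin{proposition}\label{pro:ideal}
The algebra $\mfk$ acts complex linearly on $V$, and there is a unitary basis $Y_1,\dots,Y_\ell$ of $V$ with $[Z,Y_j]=\chi_j(Z)Y_j$ for all $Z\in\mfk$. The real part $\rho$ of each $\chi_j$ satisfies
\begin{equation}\label{eq:rho}
\rho(J(Z^2))+2\rho(Z)^2+2\rho(JZ)^2=0\qquad\text{for all }Z\in\mfk.
\end{equation}
\end{proposition}

\begin{proof}
Put $\mfh=\mfk'+J\mfk'$. For $x\in\mfk'$ the operator $\ad_{Jx}|_V$ is complex linear, by Lemma~\ref{le:trace} with $A=0$. Decompose $V=\bigoplus_\mu V_\mu$ according to the real parts $\mu\in(\mfk')^*$ of the joint generalised eigenvalues of these operators. Each $V_\mu$ is a complex ideal of $\mfk$.

Fix $\mu$ and let $\rho(Z)=\tr(\ad_Z|_{V_\mu})/\dim_\bR V_\mu$. This is a closed one-form with $\rho(Jx)=\mu(x)$ for $x\in\mfk'$. Define
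\begin{equation*}
\vartheta=-d(\rho\circ J)+2\rho\wedge(\rho\circ J).
\end{equation*}
It is a real $(1,1)$-form, because $\rho$ is closed and $J$ is integrable. Applying \eqref{eq:trace} to $V_\mu$ gives
\begin{equation}\label{eq:theta}
\begin{split}
\vartheta(Z,JZ)&=-\rho(J(Z^2))-2\rho(Z)^2-2\rho(JZ)^2\\
&=\frac{2}{\dim_\bR V_\mu}\bigl(\norm{A_+-\rho(Z)\id}^2+\norm{B_+-\rho(JZ)\id}^2\bigr)\ge0.
\end{split}
\end{equation}
We claim that $\vartheta=0$. If $\mu=0$, then $\rho(J(Z^2))=0$, so the first line is non-positive and the claim follows.

Suppose $\mu\ne0$, and choose a common eigenvector $Y\in V_\mu$ of $\ad(\mfh)$. Then $\bC Y$ is an ideal in the SKT algebra $\mfh+\bC Y$, and on it $A_+=\rho(Z)\id$ for all $Z\in\mfh$. So \eqref{eq:trace} for this ideal says that $\vartheta(Z,JZ)=0$ for $Z\in\mfh$. As $\vartheta$ is semi-positive, $\mfh$ lies in its kernel. In particular $\mfk'$ does, so $d\vartheta=0$. On the other hand, the definition of $\vartheta$ gives $d\vartheta=2\rho\wedge\vartheta$. Contracting $\rho\wedge\vartheta=0$ with $Jx$, where $x\in\mfk'$ and $\mu(x)\neq0$, proves the claim.

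By \eqref{eq:theta}, the form $\rho$ satisfies \eqref{eq:rho} and $A-\rho(Z)\id$ is skew-symmetric on $V_\mu$. Then $A''$ is skew-symmetric there, and $\tr(A''^2)=0$ forces $A''=0$. Thus $\mfk$ acts complex linearly on $V$, and each weight on $V_\mu$ has real part $\rho$.

Finally, choose a unitary basis of $V$ in which all $\ad_Z|_V$ are upper triangular, with diagonal entries $\chi_j(Z)$. Comparing \eqref{eq:trace} for $V$ with the sum of the equations \eqref{eq:rho} gives
\begin{equation*}
\norm{A_+}^2+\norm{B_+}^2=2\sum_j\bigl((\Re\chi_j(Z))^2+(\Re\chi_j(JZ))^2\bigr).
\end{equation*}
The right-hand side is the contribution of the diagonal entries alone, so all other entries vanish.
\end{proof}

\section{The structure of two-step solvable SKT algebras}
\label{sec:structure}

Let $(\mfg,g,J)$ be a two-step solvable SKT algebra, and put
\begin{equation*}
\mfa=\mfg',\qquad\mfa_J=\mfa\cap J\mfa,\qquad\mfh=\mfa+J\mfa.
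\end{equation*}
The operators $\ad_Z|_\mfa$ commute. Hence any subspace of $\mfa$ whose complexification is a sum of joint generalised eigenspaces of some of them is an ideal of $\mfg$. Also, \eqref{eq:int} implies
\begin{equation}\label{eq:aJ}
[JZ,W]+[Z,JW]\in\mfa_J\qquad\text{for all }Z,W\in\mfg.
\end{equation}

For $x,y\in\mfa$ define $xy=[Jx,y]$, in agreement with the notation $x^2$. By \eqref{eq:aJ} we have $xy-yx\in\mfa_J$. If $y\in\mfa_J$, then $yx=0$ and so $xy\in\mfa_J$. Thus $\mfa_J$ is an ideal of $\mfh$, and the product descends to a commutative product on $\cA=\mfa/\mfa_J$. It is associative, because left multiplications commute.

\subsection{The affine summands}

Proposition~\ref{pro:ideal}, applied to the ideal $\mfa_J$ of $\mfh$, gives a complex basis $Y_j$ of $\mfa_J$ with $[Jx,Y_j]=\alpha_j(x)Y_j$ for $x\in\mfa$. The forms $\alpha_j$ vanish on $\mfa_J$ and satisfy
\begin{equation}\label{eq:alpha}
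\Re\alpha_j(x^2)=-2(\Re\alpha_j(x))^2.
\end{equation}
Let $V_1$ be the complex span of the $Y_j$ with $\alpha_j\ne0$, and $V_0$ that of the others. Then $V_0$ is central in $\mfh$.

\begin{lemma}\label{le:decomp}
There is a decomposition $\mfa=I\oplus V_1\oplus\mfa_0$ into ideals of $\mfg$ with the following properties.
\begin{enumerate}[(i)]
\item $\mfs=I+JI$ is a copy of $r\,\aff$, and $I=\spa(X_1,\dots,X_r)$.
\item $[Z,X_k]=\lambda_k(Z)X_k$ for certain $\lambda_k\in\mfg^*$, and $\lambda_k\circ J|_\mfa\ne\alpha_j$ for all $j,k$.
\item $\ad(J\mfa)$ acts nilpotently on $\mfa_0$, $\lambda_k(J\mfa_0)=0$, and $\mfa_0\cap\mfa_J=V_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A finite-dimensional commutative associative algebra is the product of a unital algebra $\cA_1$, possibly zero, and a nilpotent algebra $\cA_0$. Let $e\in\mfa$ represent the unit of $\cA_1$. By \eqref{eq:alpha}, $\Re\alpha_j(e)\in\{0,-\frac12\}$. So the generalised $1$-eigenspace $I$ of $\ad_{Je}|_\mfa$ is an ideal of $\mfg$ that meets $\mfa_J$ trivially and maps isomorphically onto $\cA_1$.

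For $x,y\in I$ we have $xy-yx\in I\cap\mfa_J=0$, and then $[Jx,Jy]=0$ by \eqref{eq:int}. We may take $e$ to be the unit of the algebra $I\cong\cA_1$. Now $D_xy=x^2y$ and $D_xJy=-J(x^2y)$, so \eqref{eq:skt} becomes $\norm{xy}^2=\inp{x^2}{y^2}$. In particular,
\begin{equation*}
\norm x^2=\inp{x^2}{e}\qquad\text{for }x\in I.
\end{equation*}
Hence a sum of squares of non-zero elements of $I$ is never zero. Thus $I$ has no non-zero nilpotent elements and no factor $\bC$, so $I\cong\bR^r$. Its primitive idempotents $X_1,\dots,X_r$ give (i). The lines $\bR X_k$ are the joint eigenspaces of $\ad(JI)$ on $I$, so they are ideals of $\mfg$. As $\lambda_k(Je)=1$, we get (ii).

The joint generalised eigenvalues of $\ad(J\mfa)$ are the $\alpha_j$ and $\bar\alpha_j$ on $(\mfa_J)_\bC$, the $\lambda_k\circ J$ on $\cA_1$, and zero on $\cA_0$. By (ii), the non-zero $\alpha_j$ and $\bar\alpha_j$ do not occur on $\cA$. So $V_1$ is an ideal of $\mfg$, and $\mfa=I\oplus V_1\oplus\mfa_0$ with $\mfa_0$ the joint generalised null space. Since $\mfa_0$ maps to $\cA_0$, which annihilates $\cA_1$, we have (iii).
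\end{proof}

\begin{lemma}\label{le:V1}
There is a complex subalgebra $\mfp\supset\mfs$ with $\mfg=\mfp\ltimes V_1$ and $\mfp'=\mfp\cap\mfa=I\oplus\mfa_0$.
\end{lemma}

\begin{proof}
For $\alpha_j\ne0$, the forms $\alpha_j$, $\lambda_k\circ J$ and $\alpha_j-\lambda_k\circ J$ on $\mfa$ are non-zero and vanish on $V_1$. Choose $x\in I\oplus\mfa_0$ on which none of them vanishes. The generalised null space $\mfg^0$ of $\ad_{Jx}$ is a subalgebra with $\mfg=\mfg^0\oplus I\oplus V_1$ and $\mfg^0\cap\mfa=\mfa_0$. So $\mfp=\mfg^0\oplus I$ is a subalgebra containing $x$ and $Jx$.

The operator $T=\ad(x-iJx)$ takes values in $\mfa_\bC$ and equals $-i\ad_{Jx}$ there. Its eigenvalues on $\mfp_\bC$ are therefore among $0$ and the $-i\lambda_k(Jx)$, while those on $(V_1)_\bC$ are the $-i\alpha_j(x)$ and $-i\bar\alpha_j(x)$ with $\alpha_j\neq0$. By Lemma~\ref{le:complement}, $\mfp$ is complex, so it contains $\mfs$. The last assertion follows from $\mfa=\mfp'+[\mfp,V_1]$.
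\end{proof}

\begin{lemma}\label{le:aff}
We have $\mfp=\mfs\oplus\mfm$, a direct sum of complex ideals, with $\mfm'=\mfa_0$.
\end{lemma}

\begin{proof}
Let $\mfm$ be the common kernel in $\mfp$ of all $\lambda_k$ and $\lambda_k\circ J$. It is a complex subspace complementary to $\mfs$, it contains $\mfa_0$, and $[\mfm,I]=0$. Fix $X=X_k$ and put $PZ=[Z,JX]$ for $Z\in\mfm$. By \eqref{eq:int} we have $PJ=JP$, so $P$ takes values in $\mfp\cap\mfa_J=V_0$. We show that $P=0$.

Let $Y\in V_0$ and $w=[Z,Y]\in\mfa_0$. Since $V_0$ is central in $\mfh$,
\begin{equation*}
0=dc(X,JX,Z,Y)=c(X,Z,Y)+c(PZ,X,Y)-c(w,X,JX).
\end{equation*}
For the same reason, the middle term is zero and the first is $-\inp{JPZ}{Y}+\inp{[JZ,JY]}{X}$. Moreover $[JX,w]=[Z,[JX,Y]]=0$, so $Pw=0=PJw$, and \eqref{eq:cWYJY} gives $c(w,X,JX)=-\inp wX$. Thus
\begin{equation}\label{eq:P}
\inp{JPZ}{Y}=\inp{[Z,Y]+[JZ,JY]}{X}\qquad\text{for }Z\in\mfm,\ Y\in V_0.
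\end{equation}
The right-hand side vanishes for $Z\in\mfa_0$. Hence $P\mfa_0=0$, and so $[\mfp',JX]=\bR X$.

For general $Z\in\mfm$, take $Y=JPZ=[JZ,JX]$. The Jacobi identity gives
\begin{equation*}
[Z,Y]+[JZ,JY]=[Z,[JZ,JX]]-[JZ,[Z,JX]]=[[Z,JZ],JX].
\end{equation*}
The left-hand side lies in $\mfa_0$ and the right-hand side in $\bR X$, so both are zero. Now \eqref{eq:P} gives $PZ=0$.

Therefore $[\mfm,\mfs]=0$. As $\mfs$ has trivial centre, $\mfm$ is the centraliser of $\mfs$ in $\mfp$, and so is a subalgebra. Finally, $I\oplus\mfm'=\mfp'=I\oplus\mfa_0$ gives $\mfm'=\mfa_0$.
\end{proof}

\subsection{Nilpotent product on the commutator ideal}

It remains to analyse $\mfm$. By Lemma~\ref{le:decomp}, it satisfies the following two conditions, which we impose on $\mfg$ throughout this subsection:
\begin{equation}\label{eq:nilcase}
\ad(J\mfa)\text{ acts nilpotently on }\mfa,\qquad\mfa_J\text{ is central in }\mfh.
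\end{equation}
Our first aim is to show that $\mfh$ is Abelian.

\begin{lemma}\label{le:central}
Let $\mfz$ be a complex subspace of the centre of $\mfh$. Suppose that $Y_1,\dots,Y_p\in\mfh$ satisfy $[\mfh,Y_j]+[\mfh,JY_j]\subset\mfz$ and $\sum_jY_j^2=0$. Then all $Y_j$ and $JY_j$ are central in $\mfh$.
\end{lemma}

\begin{proof}
For $x\in\mfa$ the hypotheses give $D_{Y_j}|_\mfh=0$ and $D_xY_j'=[J(x^2),Y_j']$, where $Y_j'\in\{Y_j,JY_j\}$. Summing \eqref{eq:skt} over $j$, we get
\begin{equation*}
\sum_{j,Y_j'}\bigl(\norm{[x,Y_j']}^2+\norm{[Jx,Y_j']}^2\bigr)=-\sum_{j,Y_j'}\inp{[J(x^2),Y_j']}{Y_j'}.
\end{equation*}
So if $J(x^2)$ commutes with all $Y_j'$, then so do $x$ and $Jx$. By \eqref{eq:nilcase}, the sequence $x,x^2,(x^2)^2,\dots$ eventually lies in $\mfa_J$, which is complex and central in $\mfh$. Downward induction along this sequence completes the proof.
\end{proof}

\begin{lemma}\label{le:habelian}
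The ideal $\mfh$ is Abelian. It is the sum of a complex subspace $\mfz_0$ of the centre of $\mfg$ and the complex ideal $V_2=[\mfg,\mfh]$, on which $\mfg$ acts diagonally with non-zero imaginary weights.
\end{lemma}

\begin{proof}
Let $\mfz$ be the centre of $\mfh$, an ideal of $\mfg$. For $Y\in\mfz$ we have $Y^2=0$, and $[\mfh,JY]\subset\mfa_J$ by \eqref{eq:aJ}. Lemma~\ref{le:central}, applied with the subspace $\mfa_J$, shows that $JY\in\mfz$. So $\mfz$ is complex and Proposition~\ref{pro:ideal} applies to it. The weights vanish on $\mfh$, so they are imaginary by \eqref{eq:rho}. Hence $\mfz=\mfz_0\oplus[\mfg,\mfz]$ with $\mfz_0$ complex and central in $\mfg$. It now suffices to prove that $\mfa\subset\mfz$, for then $\mfh=\mfz$.

Suppose not. We work in $\mfg_\bC$ and write $\equiv$ for congruence modulo $\mfz_\bC$. There are $v\in\mfa_\bC\setminus\mfz_\bC$ and $\chi\in\mfg^*\otimes\bC$ with
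\begin{equation*}
[Z,v]\equiv\chi(Z)v,\qquad[Z,Jv]\equiv-\chi(JZ)v\qquad\text{for all }Z\in\mfg.
\end{equation*}
Indeed, take for $v$ a common eigenvector modulo $\mfz_\bC$. The second relation then follows from \eqref{eq:aJ} and $\mfa_J\subset\mfz$. By \eqref{eq:nilcase}, $\chi$ vanishes on $\mfh$, so $[\mfh,v]$ and $[\mfh,Jv]$ lie in $\mfz_\bC$. Write $v=Y_1+iY_2$ with $Y_1,Y_2\in\mfa$, and put $w=[Jv,\bar v]\in\mfz_\bC$. Then $w+\bar w=2(Y_1^2+Y_2^2)$. We will show that $w+\bar w=0$. By Lemma~\ref{le:central} this gives $v\in\mfz_\bC$, a contradiction.

We may assume $w\ne0$. The Jacobi identity gives $[Z,w]=\bar\chi(Z)w$, so $\bar\chi$ is a weight of $\mfz_\bC$. Thus $\chi=i\beta$ with $\beta$ real.

If $\beta=0$, then $w\in(\mfz_0)_\bC$ and $[\mfg,Jv]\subset\mfz_\bC$. But $\bar v$ is a linear combination of brackets $[Z,W]$, and
\begin{equation*}
[Jv,[Z,W]]=[[Jv,Z],W]+[Z,[Jv,W]]\in[\mfg,\mfz]_\bC.
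\end{equation*}
So $w=0$, contrary to assumption.

If $\beta\ne0$, choose $Z$ with $\beta(Z)=0$ and $\beta(JZ)=1$. Then $\ad_Z$ annihilates $w$ and $\bar w$, and it commutes with $J$ on $\mfz_\bC$. Hence it annihilates $J(w-\bar w)$, which equals $[Jv,J\bar v]$ by \eqref{eq:int}. Using $[Z,Jv]\equiv-iv$ and its conjugate, we obtain
\begin{equation*}
0=[Z,[Jv,J\bar v]]=-i[v,J\bar v]+i[Jv,\bar v]=i(w+\bar w),
\end{equation*}
as required.
\end{proof}

\begin{lemma}\label{le:V2}
We have $\mfg=\mfn\ltimes V_2$, where $\mfn$ is a complex subalgebra in which $\mfn'+J\mfn'$ is central.
\end{lemma}

\begin{proof}
Let $i\beta_j$ be the weights on $V_2$, and choose $Z$ with all $\beta_j(Z)\ne0$. For $Y\in V_2$ of weight $i\beta_j$,
\begin{equation*}
(Z+Y)^2=Z^2+(\beta_j(Z)+i\beta_j(JZ))Y.
\end{equation*}
Since $Z^2\in\mfz_0\oplus V_2$, we can add an element of $V_2$ to $Z$ so that $Z^2\in\mfz_0$.

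Let $\mfn$ be the generalised null space of $\ad_Z$. It is a subalgebra complementary to $V_2$, and it contains $Z$, $JZ$ and $\mfz_0$. In particular $\mfn'\subset\mfn\cap\mfh=\mfz_0$. The operator $\ad(Z-iJZ)$ is therefore nilpotent on $\mfn_\bC$. Its eigenvalues on $(V_2)_\bC$ are $\pm i(\beta_j(Z)-i\beta_j(JZ))\ne0$. So $\mfn$ is complex by Lemma~\ref{le:complement}, and $\mfn'+J\mfn'\subset\mfz_0$.
\end{proof}

\subsection{The classification}

We drop the assumption \eqref{eq:nilcase} and put the pieces together.

\begin{theorem}\label{th:structure}
A two-step solvable Lie algebra with a complex structure admits a compatible SKT metric if and only if it is isomorphic, as a Lie algebra with complex structure, to one of the algebras $\mfg(r,\mfn,\chi)$ of Definition~\ref{def:model}.
\end{theorem}

\begin{proof}
One direction is Lemma~\ref{le:models}. For the other, Lemmas~\ref{le:V1} and~\ref{le:aff}, followed by Lemma~\ref{le:V2} for $\mfm$, give
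\begin{equation*}
\mfg=\bigl(\mfs\oplus(\mfn\ltimes V_2)\bigr)\ltimes V_1.
\end{equation*}
Both $V_1$ and $V_2$ lie in the Abelian ideal $\mfa$. So $V=V_1\oplus V_2$ is a complex Abelian ideal with $[\mfa,V]=0$ and $[\mfg,V]=V$, and it is complementary to $\mfb=\mfs\oplus\mfn$. By Proposition~\ref{pro:ideal}, $\mfb$ acts diagonally on $V$. The weights $\chi_j$ are non-zero and vanish on $\mfb'$.

It remains to solve \eqref{eq:rho} for $\rho=\Re\chi_j$. For $Z\in\mfn'+J\mfn'$ we have $Z^2=0$, so $\rho(Z)=0$. Then for any $Z\in\mfn$ we have $\rho(J(Z^2))=0$, so $\rho(Z)=0$ again. Thus $\rho=\sum_k\rho_k\lambda_k$ for real numbers $\rho_k$. Taking $Z=\sum_kx_kX_k$ gives
\begin{equation*}
\sum_k\rho_kx_k^2+2\Bigl(\sum_k\rho_kx_k\Bigr)^2=0\qquad\text{for all }x\in\bR^r.
\end{equation*}
So $\rho_k\in\{0,-\frac12\}$ and $\rho_k\rho_l=0$ for $k\ne l$, which is \eqref{eq:weights}.
\end{proof}

\section{Isomorphisms and SKT metrics}
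\label{sec:metrics}

From now on $\mfg=\mfg(r,\mfn,\chi)=\mfb\ltimes V$, with the notation of Section~\ref{sec:equation}. Both results of this section rest on the following lemma.

\begin{lemma}\label{le:resonance}
Let $\chi$ be one of the weights $\chi_j$.
\begin{enumerate}[(i)]
\item If $\omega\in\Lambda^{0,q}\mfb^*$ and $\partial\omega=\chi^{1,0}\wedge\omega$, then $\omega=0$.
\item If $\omega\in\Lambda^{1,0}\mfb^*$ and $\db\omega=-\chi^{0,1}\wedge\omega$, then $\omega=0$.
\item If $\eta\in\Lambda^{0,1}\mfb^*$, then $\db\eta=\chi^{0,1}\wedge\eta$ if and only if $\eta\in\bC\chi^{0,1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa$ be an integer combination of the $\lambda_k$. We first show that $\chi-\kappa$ vanishes on neither $\mfb^{1,0}$ nor $\mfb^{0,1}$. If it did, then it would vanish on each $JX_k$, as it does on $X_k$. So $\chi(JX_k)=\kappa(JX_k)$ would be an integer, and \eqref{eq:weights} would give $\kappa=0$ and $\Re\chi=0$. The real form $\Im\chi$ would then vanish on $\mfb^{1,0}$ and $\mfb^{0,1}$, contradicting $\chi\ne0$.

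For $Z\in\mfb^{1,0}$, the operator $\omega\mapsto Z\hook\partial\omega$ is a derivation of $\Lambda^{0,*}\mfb^*$. It multiplies $\bar\varphi_k$ by $-\lambda_k(Z)$. It maps $\Lambda^{0,1}\mfn^*$ to the forms vanishing on $\mfn'+J\mfn'$, and it annihilates the latter. So these operators are simultaneously triangular, with diagonal entries of the form $\kappa(Z)$. A non-zero solution in (i) would be a joint eigenvector with eigenvalue $\chi|_{\mfb^{1,0}}$, which is impossible. Conjugating this argument gives (ii).

For (iii), $\chi^{0,1}$ is a solution since $\chi$ is closed. Choose $Z\in\mfb^{0,1}$ with $\chi(Z)=1$. After subtracting a multiple of $\chi^{0,1}$ from a solution $\eta$, we may assume $\eta(Z)=0$. Contracting the equation with $Z$ then gives $\eta\circ(\id+\ad_Z)=0$ on $\mfb^{0,1}$. This Lie algebra is nilpotent, so $\eta=0$.
\end{proof}

\begin{theorem}\label{th:unique}
The subalgebras $r\,\aff$, $\mfn$ and $V$ are determined by $(\mfg,J)$. The complex linear isomorphisms $\mfg(r,\mfn,\chi)\to\mfg(\tilde r,\tilde\mfn,\tilde\chi)$ of Lie algebras are exactly the direct sums of
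\begin{enumerate}[(a)]
\item a permutation of the summands $\aff$, so that $r=\tilde r$,
\item a complex linear Lie algebra isomorphism $\mfn\to\tilde\mfn$, and
\item a complex linear isomorphism $V\to\tilde V$ that matches the weight spaces under the identification of $\mfb$ with $\tilde\mfb$ given by \textup{(a)} and \textup{(b)}.
\end{enumerate}
\end{theorem}

\begin{proof}
The lower central series of $\mfg$ stabilises at $\spa(X_1,\dots,X_r)\oplus V$, whose largest complex subspace is $V$. Any complex subalgebra complementary to $V$ is the graph of a complex linear map $f\colon\mfb\to V$ whose components satisfy $df_j=-\chi_j\wedge f_j$. By Lemma~\ref{le:resonance}(ii), $f=0$. So $\mfb$ is canonical.

The lower central series of $\mfb$ stabilises at $\spa(X_1,\dots,X_r)$, and the $X_k$ are the primitive idempotents of the product $[Jx,y]$ on this space. Finally, $\mfn$ is the centraliser of $r\,\aff$ in $\mfb$. The description of the isomorphisms follows.
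\end{proof}

The decomposition need not be orthogonal for a given SKT metric, but the possible cross terms are easily described.

\begin{theorem}\label{th:metrics}
A Hermitian metric on $\mfg(r,\mfn,\chi)$ is SKT if and only if, after a complex linear change of coordinates in each weight space of $V$, its fundamental form is
\begin{equation}\label{eq:metrics}
\begin{split}
\sigma={}&\sigma_\mfn+\sum_ka_k\,\xi_k\wedge\lambda_k+\sum_{k<l}b_{kl}(\lambda_k\wedge\lambda_l)^{1,1}+\sum_k(\lambda_k\wedge\gamma_k)^{1,1}\\
&+\sum_j\Bigl(\tfrac i2\,\theta_j\wedge\bar\theta_j+\Re\bigl(u_j\,\chi_j^{0,1}\wedge\theta_j\bigr)\Bigr).
\end{split}
\end{equation}
Here $\sigma_\mfn$ is an SKT form on $\mfn$, $a_k,b_{kl}\in\bR$, $u_j\in\bC$, and $\gamma_k\in\mfn^*$ vanishes on $[JZ,Z]$ for all $Z\in\mfn$. The only further condition on these parameters is that $\sigma$ be positive.
\end{theorem}

\begin{proof}
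If the metric is SKT, Proposition~\ref{pro:ideal} allows us to choose the $\theta_j$ unitary on $V$. So it suffices to consider forms
\begin{equation*}
\sigma=\sigma_\mfb+\sum_j\bigl(\tfrac i2\theta_j\wedge\bar\theta_j+\Re(\eta_j\wedge\theta_j)\bigr),\qquad\sigma_\mfb\in\Lambda^{1,1}\mfb^*,\quad\eta_j\in\Lambda^{0,1}\mfb^*.
\end{equation*}
By \eqref{eq:streq}, $\partial$ and $\db$ preserve $\Lambda\mfb^*\wedge\Theta$ for each monomial $\Theta$ in the $\theta_j$ and $\bar\theta_j$. Hence $\sigma$ is $\partial\db$-closed if and only if $\sigma_\mfb$ and all the $\eta_j\wedge\theta_j$ are, the terms $\theta_j\wedge\bar\theta_j$ having been treated in Lemma~\ref{le:models}.

With $\omega_j=\db\eta_j-\chi_j^{0,1}\wedge\eta_j$ we have
\begin{equation*}
\partial\db(\eta_j\wedge\theta_j)=(\partial\omega_j-\chi_j^{1,0}\wedge\omega_j)\wedge\theta_j.
\end{equation*}
By parts (i) and (iii) of Lemma~\ref{le:resonance}, this vanishes exactly when $\eta_j\in\bC\chi_j^{0,1}$.

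Let $\mfb_k$ be the sum of $\mfn$ and the summands $\aff$ of index greater than $k$. Every real $(1,1)$-form on $\mfb$ is uniquely of the form
\begin{equation*}
\sigma_\mfb=\sigma_\mfn+\sum_ka_k\,\xi_k\wedge\lambda_k+\sum_k(\lambda_k\wedge\delta_k)^{1,1},\qquad\delta_k\in\mfb_k^*.
\end{equation*}
All one-forms on $\mfb$ are $\partial\db$-closed. Indeed, their differentials are combinations of the closed forms $\xi_k\wedge\lambda_k$ and of products of closed forms of types $(1,0)$ and $(0,1)$. So $\partial\db(\alpha\wedge\beta)=\db\alpha\wedge\partial\beta-\partial\alpha\wedge\db\beta$ for one-forms $\alpha,\beta$, and we find
\begin{equation*}
\partial\db\sigma_\mfb=\partial\db\sigma_\mfn+\tfrac14\sum_k\varphi_k\wedge\bar\varphi_k\wedge(d\delta_k)^{1,1}.
\end{equation*}
This is zero if and only if $\partial\db\sigma_\mfn=0$ and all $(d\delta_k)^{1,1}=0$. The latter says that $\delta_k(Z^2)=0$ for all $Z\in\mfb_k$. Equivalently, $\delta_k=\sum_{l>k}b_{kl}\lambda_l+\gamma_k$ with $\gamma_k$ as in the statement.
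\end{proof}

\section{The nilpotent factor}
\label{sec:nilpotent}

Let $\mfn$ be a Hermitian Lie algebra in which $\mfz=\mfn'+J\mfn'$ is central. Identify $U=\mfz^\perp$ with $\bC^m$, carrying the standard Hermitian product $(\any|\any)$. Hermitian forms are linear in the first argument, and we abbreviate $H(f,f)$ to $H(f)$.

The bracket is a real skew-symmetric map $U\times U\to\mfz$, and \eqref{eq:int} says that it has no component antilinear in both arguments. So
\begin{equation}\label{eq:nutau}
[Z,Y]=\nu(Z\wedge Y)+\tau(Z\otimes\bar Y)-\tau(Y\otimes\bar Z)
\end{equation}
for a unique complex linear surjection
\begin{equation*}
(\nu,\tau)\colon F=\Lambda^2U\oplus(U\otimes\bar U)\longrightarrow\mfz,
\end{equation*}
where the tensor products are over $\bC$. Let $H$ be the pull-back to $F$ of the Hermitian product of $\mfz$. All the operators $D_Z$ vanish, so \eqref{eq:skt} is
\begin{equation}\label{eq:sktnil}
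\sum_{Z',Y'}\norm{[Z',Y']}^2=2\inp{Z^2}{Y^2}.
\end{equation}
Substituting \eqref{eq:nutau} and $Z^2=2i\tau(Z\otimes\bar Z)$ turns this into
\begin{equation}\label{eq:H}
H(Z\wedge Y)=2\Re H(Z\otimes\bar Z,Y\otimes\bar Y)-H(Z\otimes\bar Y)-H(Y\otimes\bar Z),
\end{equation}
which is the higher-dimensional form of the SKT condition in \cite{FPS}.

For a Hermitian form $K$ on $U\otimes\bar U$, put $R(Z,Y;Z',Y')=K(Z\otimes\bar Z',Y'\otimes\bar Y)$, where now $Z',Y'\in U$ are arbitrary. Define a Hermitian form $Q(K)$ on $\Lambda^2U$ by
\begin{equation*}
\begin{split}
Q(K)(Z\wedge Y,Z'\wedge Y')={}&R(Z,Y;Z',Y')+R(Y,Z;Y',Z')\\
&-R(Z,Y;Y',Z')-R(Y,Z;Z',Y').
\end{split}
\end{equation*}
For $K=H|_{U\otimes\bar U}$, the right-hand side of \eqref{eq:H} is $Q(K)(Z\wedge Y)$. By polarisation, \eqref{eq:H} therefore says that $H|_{\Lambda^2U}=Q(K)$. So the SKT condition simply expresses one block of $H$ as a linear function of another.

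\begin{lemma}\label{le:Q}
Every Hermitian form $G$ on $\Lambda^2U$ equals $Q(K)$ for some positive definite $K$.
\end{lemma}

\begin{proof}
Define Hermitian forms on $U\otimes\bar U$ by
\begin{align*}
K_G(Z\otimes\bar Y,Z'\otimes\bar Y')&=-\tfrac14G(Z\wedge Y',Z'\wedge Y),\\
K_0(Z\otimes\bar Y,Z'\otimes\bar Y')&=(Z|Z')(Y'|Y)+(Z|Y)(Y'|Z').
\end{align*}
Evaluating the right-hand side of \eqref{eq:H} shows that $Q(K_G)=G$ and $Q(K_0)=0$. The form $K_0$ is positive definite, being the standard product plus the squared modulus of the trace. Take $K=K_G+tK_0$ with $t$ large.
\end{proof}

The form $K_0$ is the Fubini--Study curvature tensor up to scale; compare Barberis' construction of SKT nilmanifolds from Hermitian symmetric pairs \cite{Ba}.

\begin{theorem}\label{th:nilpotent}
Let $\cC_m$ be the convex cone of positive semi-definite Hermitian forms $H$ on $F$ with $H|_{\Lambda^2U}=Q(H|_{U\otimes\bar U})$. It has real dimension $2m^4-m^3$. The $\mathrm U(m)$-orbits in $\cC_m$ correspond bijectively to the isomorphism classes of SKT algebras $(\mfn,g,J)$ in which $\mfn'+J\mfn'$ is central of complex codimension $m$.
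\end{theorem}

\begin{proof}
We have associated an element of $\cC_m$ to each such algebra, uniquely up to the choice of unitary basis of $U$. The algebra is recovered by setting $\mfz=F/\ker H$, with the induced metric, and using the quotient map in \eqref{eq:nutau}. This construction applies to every $H\in\cC_m$.

The Hermitian forms satisfying the linear condition make up a space of dimension $m^4+2m^2\binom m2$. It contains positive definite forms by Lemma~\ref{le:Q}, so $\cC_m$ has the same dimension.
\end{proof}

Lemma~\ref{le:Q} also shows that $\nu$ is completely unrestricted. Given a complex linear surjection $\nu\colon\Lambda^2U\to W$, let $\mfn_\nu=U\oplus W\oplus(U\otimes\bar U)$, with bracket \eqref{eq:nutau} for $\tau=\id$.

\begin{theorem}\label{th:wild}
Each $(\mfn_\nu,J)$ admits an SKT metric. Two of these algebras with complex structure are isomorphic if and only if the complex Lie algebras $U\oplus W$ with brackets $\nu$ are isomorphic.
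\end{theorem}

\begin{proof}
Choose any Hermitian product on $W$, and let $G$ be its pull-back under $\nu$. Give $U\otimes\bar U$ the product $K$ from Lemma~\ref{le:Q}, and make the three summands orthogonal. Then \eqref{eq:H} holds.

The map $\nu$ is the complex bilinear part of the bracket induced on $\mfn_\nu/(\mfn_\nu'+J\mfn_\nu')$, and $W$ is the span of its values. So $(\mfn_\nu,J)$ determines $\nu$ up to isomorphisms of $U$ and $W$, which is to say that it determines the complex Lie algebra $U\oplus W$. The converse is clear.
\end{proof}

\begin{remark}
Belitskii, Lipyanski and Sergeichuk \cite{BLS} proved that classifying complex Lie algebras with three-dimensional central commutator ideal is wild: it contains the problem of classifying pairs of matrices up to simultaneous similarity. By Theorem~\ref{th:wild}, the same is true of the nilpotent factors $(\mfn,J)$. In this sense the factor $\mfn$ in Theorem~\ref{th:structure} cannot be replaced by a list.
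\end{remark}

\section{Special classes and balanced metrics}
\label{sec:special}

For $\mfg=\mfg(r,\mfn,\chi)$, let $\ell_k$ be the number of indices $j$ with $\Re\chi_j=-\frac12\lambda_k$. We have
\begin{equation}\label{eq:t}
\mfg'=\spa(X_1,\dots,X_r)\oplus\mfn'\oplus V,\qquad t:=\tr\ad=\sum_k(1-\ell_k)\lambda_k.
\end{equation}

\subsection{Special commutator ideals and low dimensions}

The classes considered in \cite{FS1,FS2,FG} can be read off from \eqref{eq:t}.

\begin{corollary}\label{co:classes}
Let $\mfg=\mfg(r,\mfn,\chi)$.
\begin{enumerate}[(i)]
\item $\mfg'$ is totally real if and only if $\ell=0$ and $\mfn'$ is totally real.
\item $\mfg'$ is complex if and only if $r=0$ and $\mfn'$ is complex.
\item $\mfg'+J\mfg'=\mfg$ if and only if $\mfn=0$, and then $\mfg'$ has codimension $r$.
\item $\mfg$ is unimodular if and only if all $\ell_k=1$.
\item $\mfg$ is unimodular and completely solvable if and only if it is the direct sum of $\mfn$ and $r$ copies of the four-dimensional algebra $\aff\ltimes\bC$ with weight $-\frac12\lambda$. \qed
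\end{enumerate}
\end{corollary}

In case (iii), Theorem~\ref{th:metrics} gives all SKT structures explicitly for every $r$. The case $r=2$ is that of \cite[Theorem~4.10]{FS1}, where one equation is left unsolved. Part (v) sharpens \cite[Theorem~D]{FG}.

By \cite[Theorem~3.2]{FPS}, the non-Abelian six-dimensional nilpotent algebras admitting an SKT structure are the last four in the list below. Here $\mfh_3$ is the Heisenberg algebra, and the tuples record the differentials of a dual basis. The conditions on $\chi$ in Definition~\ref{def:model} do not involve the complex structure of $\mfn$, so Theorem~\ref{th:structure} yields the following.

\begin{corollary}\label{co:eight}
The non-nilpotent two-step solvable Lie algebras of dimension at most eight that admit an SKT structure are exactly the algebras $\mfg(r,\mfn,\chi)$ with $r+\ell\ge1$, $2r+2\ell+\dim\mfn\le8$, and $\mfn$ one of
\begin{gather*}
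0,\quad\bR^2,\quad\bR^4,\quad\mfh_3\oplus\bR,\quad\bR^6,\quad\mfh_3\oplus\bR^3,\quad2\mfh_3,\\
(0,0,0,0,12,14+23),\quad(0,0,0,0,13+42,14+23).
\end{gather*}
\end{corollary}

\subsection{Balanced and K\"ahler metrics}

A Hermitian metric in real dimension $2n$ is \emph{balanced} if $d\sigma^{n-1}=0$. On a Lie algebra, every $(2n-1)$-form $\psi$ satisfies $d\psi=-t\wedge\psi$. Taking $\psi=\alpha\wedge\sigma^{n-1}$ shows that the metric is balanced if and only if
\begin{equation}\label{eq:balanced}
\Lambda(d\alpha+t\wedge\alpha)=0\qquad\text{for all }\alpha\in\mfg^*.
\end{equation}
Here $\Lambda\omega=\sum_i\omega(e_i,Je_i)$ for a unitary basis $e_i$. In terms of the dual metric, $\Lambda(\alpha\wedge\beta)=\inp{\alpha}{\beta\circ J}$. Since $\xi_k=\lambda_k\circ J$, equation \eqref{eq:balanced} for $\alpha=\xi_k$ and $\alpha=\lambda_k$ reads
\begin{equation}\label{eq:balaff}
\inp t{\lambda_k}=\norm{\lambda_k}^2,\qquad\inp t{\xi_k}=0.
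\end{equation}

\begin{theorem}\label{th:balanced}
Let $\mfg=\mfg(r,\mfn,\chi)$, and let $p$ be the number of indices $k$ with $\ell_k=0$. Then $(\mfg,J)$ admits a K\"ahler metric if and only if $\mfn$ is Abelian and $p=r$. It admits a balanced metric if and only if one of the following holds:
\begin{enumerate}[(i)]
\item $r=0$ and $\mfn$ is Abelian;
\item $p=1$ and all $\ell_k\le1$;
\item $p\ge2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose $\sigma$ is K\"ahler. For $Y\in V$ of weight $\chi_j$ we have $d\sigma(Z,Y,JY)=-2\Re\chi_j(Z)\norm Y^2$, so $p=r$. For $Z\in\mfn$ we have $d\sigma(Z,JZ,J(Z^2))=\norm{Z^2}^2$, so $\mfn$ is Abelian by \eqref{eq:sktnil}. Conversely, under these conditions the form in Lemma~\ref{le:models} is closed. In particular, (i) implies that there is a balanced metric.

Now suppose a balanced metric is given. If $r=0$, we argue as in \cite{FV}. Here $t=0$, and \eqref{eq:balanced} says that $\sum_ie_i^2=0$. The projections $Z_i$ of the $e_i$ span $\mfn$ over $\bC$ and satisfy $\sum_iZ_i^2=0$. Summing \eqref{eq:sktnil}, for an SKT metric on $\mfn$, over all pairs $(Z_i,Z_j)$ shows that $\mfn$ is Abelian.

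If $r\ge1$, write $t_k=1-\ell_k$. Then \eqref{eq:balaff} gives
\begin{equation*}
0<\norm{\lambda_k}\le\norm t,\qquad\norm t^2=\sum_kt_k\norm{\lambda_k}^2.
\end{equation*}
Exactly $p$ of the $t_k$ equal $1$, and the others are non-positive. So $p\ge1$, and if $p=1$ the other $t_k$ vanish. Thus (ii) or (iii) holds.

For the converse, we first find linearly independent $v_1,\dots,v_r\in\bR^r$ with
\begin{equation*}
\sum_kt_kv_k=f_1,\qquad\inp{f_1}{v_k}=\norm{v_k}^2,
\end{equation*}
where $f_1,\dots,f_r$ is the standard basis. For small $\delta>0$ and $k\ge2$, the vectors $w_k=\delta^2f_1+\delta\sqrt{1-\delta^2}f_k$ satisfy the second condition. In case (ii), arrange that $t_1=1$, and take $v_1=f_1$ and $v_k=w_k$ for $k\ge2$. In case (iii), arrange that $t_1=t_2=1$, take $v_k=w_k$ for $k\ge3$, and put
\begin{equation*}
u=\sum_{k\ge3}t_kv_k,\qquad v_1,v_2=\tfrac12(f_1-u)\pm\tfrac12\sqrt{1-\norm u^2}\,f_2.
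\end{equation*}
Define a Hermitian metric on $(r\,\aff)^*$ by $\inp{\lambda_k}{\lambda_l}=\inp{v_k}{v_l}$ and $\inp{\lambda_k}{\xi_l}=0$. It satisfies \eqref{eq:balaff}.

Next fix any Hermitian metric on $\mfn^*$, with trace operator $\Lambda_0$. As $t\ne0$, there is a $J$-invariant bilinear pairing $P$ between $(r\,\aff)^*$ and $\mfn^*$ with $P(t,\gamma\circ J)=-\Lambda_0d\gamma$ for all $\gamma\in\mfn^*$. Extend the metric to $\mfb^*$ using $\varepsilon$ times the fixed metric on $\mfn^*$ and the cross term $\varepsilon P$. This is positive definite for small $\varepsilon>0$, and \eqref{eq:balanced} holds for all $\alpha\in\mfb^*$. Finally, make $V^*$ orthogonal to $\mfb^*$. Then $d\theta_j+t\wedge\theta_j=(t-\chi_j)\wedge\theta_j$ is trace-free, so the metric is balanced.
\end{proof}

\begin{corollary}
A two-step solvable Lie algebra with complex structure admits an SKT metric and a balanced metric, but no K\"ahler metric, if and only if it is isomorphic to some $\mfg(r,\mfn,\chi)$ that satisfies \textup{(ii)} or \textup{(iii)} of Theorem~\ref{th:balanced} and has either $\mfn$ non-Abelian or $p<r$. \qed
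\end{corollary}

Unimodular algebras have $p=0$, so none of them occurs here. This recovers \cite[Theorem~C]{FG}.

\end{document}
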